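# Macroscopic parameters of Fokker-Planck flows without truncation, and the friction laws that lead to the Burgers equation

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

We ask when the macroscopic parameters of a Fokker-Planck flow obey the equations of continuum mechanics. Tanski obtained the Newtonian stress law and the Burgers equation, both with additional terms, for solutions truncated after the first degree of damping. We remove the truncation and allow a general convex kinetic energy, including the relativistic one. For positive solutions with bounded logarithmic derivatives we prove that the additional terms decay exponentially, uniformly in space, at an explicit rate. For Tanski's equation a corrected stress law has an error of order $e^{-2\alpha t}$, and no constitutive law can do better. We also prove a converse. In one dimension, within a broad class of friction laws, the Burgers equation holds at large times if and only if friction is proportional to velocity. For every other law in this class the Chapman-Enskog series has a finite radius of convergence, which we bound by quadratures. In several dimensions a nonlinear potential friction law can give the Burgers equation for only finitely many noise intensities in any bounded interval.

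In [1] Tanski expands a solution of the Fokker-Planck equation with linear friction in eigenfunctions and retains the terms of degree zero and one. The stresses are then Newtonian and the velocities obey the Burgers equation, up to additional terms which he calls negligible at large times. In the zero degree theory [2] these terms are absent, but the density determines the velocities.

Three questions remain. The first is what happens for untruncated solutions; we shall see that a truncated solution with a nonzero first degree part always takes negative values. The second is how small the additional terms are, since they contain the factor $1/\rho$ and are not estimated in [1]. The third is which Fokker-Planck equations have these properties at all.

The closest later work is by Gavassino [3], who showed that the relativistic equation also has a family of solutions whose density obeys the diffusion equation exactly. He found the ultrarelativistic spectrum in [4], and the approach to this family is studied numerically in [5]. Algebraic rates of convergence of general solutions of the classical equation to the heat flow are proved in [6]. The Chapman-Enskog series is related to the slow eigenvalue in [7]. In relativistic theories its radius of convergence has been bounded from below by the spectral gap [8] and from above by causality [9]. To our knowledge these works contain neither the uniform estimates of Theorems 1 and 2 nor the converse statements, Theorems 3 and 4.

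Formula ## of [1] is cited as (P2-##). We write $\partial_j=\partial/\partial x_j$ and $\Delta=\partial_j\partial_j$, and sum over repeated indices. Constants $C$ may depend on the equation and the initial data, but not on $t$, $x$ or $p$.

## 1. Flows

Let $x,p\in\mathbb R^d$. The kinetic energy $H(p)$ is smooth and convex, tends to infinity with $|p|$, and has bounded derivatives of each order $\ge2$. The velocity of a particle is $v_j=\partial H/\partial p_j$. We consider

$$\partial_tf+v_j\partial_jf=\frac{\partial}{\partial p_j}\left(\alpha v_jf+k\frac{\partial f}{\partial p_j}\right),\qquad \alpha,k>0. \tag{1}$$

The choice $H=|p|^2/2$ gives the equation of [1]. The choice $H=\sqrt{1+|p|^2}$ gives the relativistic Ornstein-Uhlenbeck process [10].

Put $\theta=k/\alpha$ and $\nu=k/\alpha^2$. Let $M$ be the probability density proportional to $e^{-H/\theta}$, and write $\langle g\rangle=\int gM\,dp$. For $h=f/M$ we have

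$$\partial_th=Lh-v_j\partial_jh,\qquad L=k\Delta_p-\alpha v\cdot\nabla_p. \tag{2}$$

The solution with initial value $h_0$ is

$$h(t,x,p)=\mathbb E\,h_0(X_t,P_t),\qquad dP=-\alpha v(P)\,dt+\sqrt{2k}\,dW,\quad dX=-v(P)\,dt, \tag{3}$$

where $W$ is a Brownian motion and $(X_0,P_0)=(x,p)$.

Let $\kappa(p)\ge0$ be the smallest eigenvalue of the Hessian $H_{ij}(p)$, and put

$$\gamma=\inf\left\{\langle k|\nabla g|^2+\alpha\kappa g^2\rangle:\ \langle g^2\rangle=1\right\}. \tag{4}$$

This number is positive. Indeed, the log-concave density $M$ satisfies a Poincaré inequality [11]. If $\gamma=0$, a minimizing sequence would have a subsequence converging to $\pm1$ in $L^2(M)$, and so $\kappa\equiv0$. But the image of $\nabla H$ contains a ball, so $\det H_{ij}$ does not vanish identically.

We call a flow *regular* if $h_0$ is smooth and positive and each of its partial derivatives is bounded in absolute value by a constant times $h_0$. We treat regular flows in two cases, each with its own rate $\Gamma$:

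- **(I)** $\kappa\ge\kappa_0>0$. Here $\Gamma=\alpha\kappa_0$.
- **(II)** $h_0$ lies between two positive constants. Here $\Gamma=\gamma$.

The noise in (3) is additive and the drift has bounded derivatives. On finite time intervals the derivatives of $(X_t,P_t)$ with respect to $(x,p)$ are therefore bounded by nonrandom constants, and $h(t)$ remains regular. In case (I), $h$ grows at most exponentially and $M$ has Gaussian tails. In case (II), $h$ is bounded and $M$ has exponential tails. This justifies the differentiations and integrations by parts below.

## 2. Density and velocities

The density, mean velocity and mean momentum are defined by

$$\rho=\langle h\rangle,\qquad \rho u_j=\langle v_jh\rangle,\qquad \rho q_j=\langle p_jh\rangle. \tag{5}$$

In place of the spectral decomposition we use the operators

$$A_j=\theta\frac{\partial}{\partial p_j}+\nu\,\partial_j. \tag{6}$$

They differentiate with respect to $p$ at fixed $x-p/\alpha$. Integration by parts gives

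$$\langle v_jg\rangle=\theta\left\langle\frac{\partial g}{\partial p_j}\right\rangle=\langle A_jg\rangle-\nu\,\partial_j\langle g\rangle. \tag{7}$$

Taking $g=h$, we get

$$\rho u_j=-\nu\,\partial_j\rho+\mu_j,\qquad \mu_j=\langle A_jh\rangle. \tag{8}$$

This is (P2-11) for an arbitrary flow, with $\mu_j$ in place of $\alpha e^{-\alpha t}\phi_j$. The flows with $A_jh=0$ are the zero degree flows of [2] and [3].

In case (I) the initial density and velocities can be prescribed independently. Let $\rho_0>0$ have each derivative bounded by a multiple of $\rho_0$, and let $u_0$ be bounded together with its derivatives. Take a simplex with vertices $c_0,\dots,c_d$ whose interior contains the closure of the range of $u_0$. Let $s_n(x)$ be the barycentric coordinates of $u_0(x)$, and put

$$h_0=\rho_0(x)\sum_{n=0}^d s_n(x)\,\frac{e^{c_n\cdot p/\theta}}{\langle e^{c_n\cdot p/\theta}\rangle}. \tag{9}$$

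This function is regular. By (7) its density is $\rho_0$ and its mean velocity is $\sum s_nc_n=u_0$.

## 3. The continuity equation

Since $\langle Lh\rangle=0$, averaging (2) and using (8) gives

$$\partial_t\rho+\partial_j(\rho u_j)=0,\qquad (\partial_t-\nu\Delta)\rho=-\partial_j\mu_j. \tag{10}$$

## 4. Estimates for derivatives

Equation (2) can be written as $\partial_th=k\Delta_ph-(\alpha/\theta)v_jA_jh$. Applying $A_i$, we find

$$\partial_tA_ih=(L-v_j\partial_j)A_ih-\alpha H_{ij}A_jh. \tag{11}$$

Thus the $A_ih$ satisfy a closed system with damping. We solve it by differentiating (3). This is the usual method for gradient bounds; see [12] for Kolmogorov operators and [13] for Feynman-Kac weights.

From (3) we have $X_t-P_t/\alpha=x-p/\alpha-\sqrt{2\nu}\,W_t$. A displacement of the starting point at fixed $x-p/\alpha$ therefore moves the end point at fixed $X_t-P_t/\alpha$. The matrix $G=\partial P_t/\partial p$ solves $\dot G=-\alpha H''(P_t)G$. Hence

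$$A_ih=\mathbb E\left[G_{ji}\,(A_jh_0)(X_t,P_t)\right],\qquad \|G\|\le K_t:=\exp\left(-\alpha\int_0^t\kappa(P_s)\,ds\right). \tag{12}$$

Translations in $x$ commute with (3). So for every derivative $\partial^\beta$ in $x$ of order at most two,

$$|\partial^\beta h|\le Ch,\qquad |\partial^\beta A_ih|\le C\tilde h,\qquad \tilde h:=\mathbb E[K_th_0(X_t,P_t)]\le h. \tag{13}$$

We claim that

$$\langle(1+|p|)h\rangle\le C\rho,\qquad \langle(1+|p|)\tilde h\rangle\le Ce^{-\Gamma t}\rho. \tag{14}$$

In case (I), (6) and (13) give $|\nabla_ph|\le Ch$. The ratio $h(t,x,p)/h(t,x,0)$ then lies between $e^{-C|p|}$ and $e^{C|p|}$, which proves the first inequality. The second follows from $K_t\le e^{-\Gamma t}$.

In case (II), $h$ and $\rho$ stay between the same constants as $h_0$, which proves the first inequality. By the Feynman-Kac formula, $\tilde h\le C\,\mathbb EK_t=Ce^{t(L-\alpha\kappa)}1$. By (4) the last function has norm at most $Ce^{-\gamma t}$ in $L^2(M)$. The Cauchy-Schwarz inequality now gives the second inequality.

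Averaging (11), we get $\partial_t\mu_i=-\langle v_j\partial_jA_ih\rangle-\alpha\langle H_{ij}A_jh\rangle$. Since $|v|\le C(1+|p|)$, formulas (8), (13) and (14) yield

$$|\partial^\beta\rho|\le C\rho,\qquad |\partial^\beta\mu|+|\partial_t\mu|\le Ce^{-\Gamma t}\rho,\qquad |u|+|\nabla u|+|q|\le C. \tag{15}$$

## 5. Stresses and equations of movement

The current of momentum is $J_{ij}=\langle p_iv_jh\rangle$, and the stresses are $\sigma_{ij}=\rho q_iu_j-J_{ij}$. Multiplying (2) by $p_i$ and averaging, we obtain

$$\partial_t(\rho q_i)+\partial_j(\rho q_iu_j)-\partial_j\sigma_{ij}+\alpha\rho u_i=0. \tag{16}$$

Formula (7) with $g=p_ih$ gives $J_{ij}=\theta\rho\,\delta_{ij}+\langle p_iA_jh\rangle-\nu\,\partial_j(\rho q_i)$. Together with (8) this becomes

$$\sigma_{ij}=-\theta\rho\,\delta_{ij}+\nu\rho\,\partial_jq_i+\Sigma_{ij},\qquad \Sigma_{ij}=-\langle(p_i-q_i)A_jh\rangle. \tag{17}$$

The first two terms are the isothermal pressure and the viscous stress, in the asymmetric form used in (P2-43). By (13)-(15), the additional term satisfies $|\Sigma|\le Ce^{-\Gamma t}\rho$.

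## 6. Burgers equation

Denote the Burgers expression of (P2-49) by

$$B_i=\partial_tu_i+2u_j\partial_ju_i-\nu\Delta u_i. \tag{18}$$

We compute $(\partial_t-\nu\Delta)(\rho u_i)$ in two ways. By (8) and (10) it equals $(\partial_t-\nu\Delta)\mu_i+\nu\,\partial_i\partial_j\mu_j$. By the product rule and the same two formulas it equals $\rho B_i-u_i\partial_j\mu_j-2\mu_j\partial_ju_i$. Therefore

$$\rho B_i=(\partial_t-\nu\Delta)\mu_i+\nu\,\partial_i\partial_j\mu_j+u_i\partial_j\mu_j+2\mu_j\partial_ju_i. \tag{19}$$

For $\mu=\alpha e^{-\alpha t}\phi$, with $\phi$ a solution of the diffusion equation, this is (P2-49). In general, (15) gives $|B|\le Ce^{-\Gamma t}$.

The velocities also stay close to an exact solution. Fix $T\ge0$, and let $\bar\rho$ solve $\partial_t\bar\rho=\nu\Delta\bar\rho$ for $t\ge T$, with $\bar\rho(T)=\rho(T)$. By the Hopf-Cole transformation, $\bar u=-\nu\nabla\ln\bar\rho$ makes (18) vanish.

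The source term in (10) is at most $Ce^{-\Gamma t}\rho$, so the comparison principle gives $C^{-1}\bar\rho\le\rho\le C\bar\rho$. Duhamel's formula and (15) then give

$$|\rho-\bar\rho|+|\nabla\rho-\nabla\bar\rho|\le C\int_T^te^{-\Gamma s}\,e^{(t-s)\nu\Delta}\bar\rho(s)\,ds\le Ce^{-\Gamma T}\bar\rho(t). \tag{20}$$

Since $|\nabla\bar\rho|\le C\bar\rho$, it follows from (8) that $|u-\bar u|\le Ce^{-\Gamma T}$, with $C$ independent of $T$.

Next we test the rate. For $H=|p|^2/2$ and $h_0=e^{c\cdot p/\theta}$ we have $u=ce^{-\alpha t}$ and $B=-\alpha u$, so $\Gamma=\alpha$ is attained.

For $d=1$ and any $H$, take $h_0=2+\arctan p$. Put $w=h_0'$ and $S_1=-L+\alpha H''$. Then $\rho$ is constant, $\rho u=\theta\langle e^{-tS_1}w\rangle\to0$, and $B=\partial_tu$. Suppose $B=O(e^{-\gamma't})$ with $\gamma'>\gamma$. Then $u=O(e^{-\gamma't})$, and since $0<w\le1$, also $\langle w\,e^{-tS_1}w\rangle=O(e^{-\gamma't})$.

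The semigroup preserves positivity, so the same bound holds with $w$ replaced by any function dominated by a multiple of $w$. Such functions are dense in $L^2(M)$. The spectrum of $S_1$ would then lie in $[\gamma',\infty)$, contrary to (4).

We have proved the following.

**Theorem 1.** *Every regular flow of (1), in case (I) or (II), satisfies (10), (16), (17) and*

$$|u+\nu\nabla\ln\rho|+\frac{|\Sigma|}{\rho}+|B|\le Ce^{-\Gamma t}\qquad\text{for all }x\in\mathbb R^d,\ t\ge0. \tag{21}$$

*For each $T$ there is an exact solution of the Burgers equation that differs from $u$ by at most $Ce^{-\Gamma T}$ for all $x$ and all $t\ge T$. The rate $\Gamma$ cannot be increased for $H=|p|^2/2$, nor for any $H$ in case (II) when $d=1$.*

## 7. Terms of higher degree

In this section $H=|p|^2/2$, as in [1]. Then $q=u$ and $G=e^{-\alpha t}I$. Define $\mu_{i_1\dots i_n}=\langle A_{i_1}\cdots A_{i_n}h\rangle$. Iterating (11) and (12), and using (7), we get for every regular flow

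$$(\partial_t-\nu\Delta+n\alpha)\,\mu_{i_1\dots i_n}=-\partial_j\mu_{i_1\dots i_nj},\qquad |\mu_{i_1\dots i_n}|\le C_ne^{-n\alpha t}\rho. \tag{22}$$

An eigenfunction of degree $n$ of (2) is $e^{i\omega\cdot(x-p/\alpha)}$ times a Hermite polynomial of degree $n$ in $p+2i\nu\omega$. Truncation after degree $N$ therefore makes all products of $N+1$ operators $A_j$ annihilate $h$, and this closes (22).

For $N=1$, the function $h$ is affine in $p$ at fixed $x-p/\alpha$. It can be nonnegative only if $A_jh=0$. So the only nonnegative solutions among those of [1] are the zero degree ones.

Expanding $\langle A_iA_jh\rangle$, we find

$$\mu_{ij}=J_{ij}-\theta\rho\,\delta_{ij}+\nu\,\partial_i(\rho u_j)+\nu\,\partial_j(\rho u_i)+\nu^2\partial_i\partial_j\rho. \tag{23}$$

Formula (P2-29) is the case $\mu_{ij}=0$. We substitute (23) in $\sigma_{ij}=\rho u_iu_j-J_{ij}$ and complete the square with (8):

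$$\sigma_{ij}=-\theta\rho\,\delta_{ij}+\nu\rho\,(\partial_iu_j+\partial_ju_i)+\nu^2\rho\,\partial_i\partial_j\ln\rho+\left(\frac{\mu_i\mu_j}{\rho}-\mu_{ij}\right). \tag{24}$$

The third term is a capillary stress of Bohm type; related terms appear for Gaussian solutions in [14]. By (22), the last bracket is at most $Ce^{-2\alpha t}\rho$.

Now compare the regular flows with $h_0=1$ and $h_0=e^{-|c|^2/2\theta}\cosh(c\cdot p/\theta)$. Both have $\rho=1$ and $u=0$ for all $x$ and $t$, but their stresses differ by $c_ic_je^{-2\alpha t}$. This gives the following result.

**Theorem 2.** *For $H=|p|^2/2$, the first three terms of (24) give the stresses of every regular flow with error at most $Ce^{-2\alpha t}\rho$. No law expressing the stresses through $\rho$ and $u$, even a nonlocal one with memory, has error $o(e^{-2\alpha t})$ for all regular flows.*

## 8. General law of friction

We turn to the converse. Let the velocity $a(p)$ and the friction force $-b(p)$, with $b=\nabla U$, be unrelated:

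$$\partial_tf+a_j\partial_jf=\frac{\partial}{\partial p_j}\left(b_jf+k\frac{\partial f}{\partial p_j}\right). \tag{25}$$

Now $M$ is proportional to $e^{-U/k}$ and $L=k\Delta_p-b\cdot\nabla_p$. We work in the frame where $\langle a\rangle=0$. We assume that $U$ and $a$ are smooth, that $a$ is one-to-one, and that

$$U\ge|p|-C,\qquad |b|\to\infty,\qquad |\Delta_pU|+|a|=o(|b|^2)\quad\text{as }|p|\to\infty. \tag{26}$$

Equation (1) corresponds to $b=\alpha a$, which we call the *Stokes law*. In one dimension the form (25) also covers a velocity-dependent diffusion coefficient, after a change of the variable $p$.

The substitution $\psi=M^{1/2}\varphi$ turns $-L-\xi\cdot a$ into

$$S(\xi)=-k\Delta_p+V-\xi\cdot a,\qquad V=\frac{|b|^2}{4k}-\frac{\Delta_pU}{2}. \tag{27}$$

By (26), these operators have compact resolvent and the common form domain $\mathcal Q=\{\psi\in H^1:\ b\psi\in L^2\}$. They form a holomorphic family of type (B) in the sense of [15, Ch. VII].

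For real $\xi$ the lowest eigenvalue $-\lambda(\xi)$ is simple and has a positive eigenfunction [16, Sec. XIII.12]. It is therefore analytic in $\xi$. Thus

$$L\varphi_\xi+(\xi\cdot a)\varphi_\xi=\lambda(\xi)\varphi_\xi,\qquad \varphi_\xi>0,\qquad\langle\varphi_\xi\rangle=1. \tag{28}$$

The test function $\varphi=1$ shows that $\lambda\ge0$. Equality requires $\xi\cdot a\equiv0$, that is, $\xi=0$.

The function $e^{\lambda t-\xi\cdot x}\varphi_\xi M$ solves (25). The Taylor series of $\lambda$ at $\xi=0$ is the Chapman-Enskog series for the density, $\partial_t\rho=\lambda(-\nabla)\rho$.

For real $\xi\ne0$ consider the positive solution

$$f=M\left(1+e^{\lambda t-\xi\cdot x}\varphi_\xi\right). \tag{29}$$

It is a shock wave. Its mean velocity is $u=\langle a\varphi_\xi\rangle s$, where $s=1/(1+e^{\xi\cdot x-\lambda t})$. Averaging (28) gives $\xi\cdot\langle a\varphi_\xi\rangle=\lambda>0$.

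We allow any constant viscosity matrix in (18), replacing $\nu\Delta$ by $\nu_{jl}\partial_j\partial_l$. From $\partial_ts=\lambda s(1-s)$ and $\partial_js=-\xi_js(1-s)$ we get

$$B=\langle a\varphi_\xi\rangle\,\left(\lambda(\xi)-\nu_{jl}\xi_j\xi_l\right)\,s(1-s)(1-2s). \tag{30}$$

This is a travelling wave, so $\sup_x|B|$ does not depend on $t$.

We say that (25) has the *Burgers property* if there is a matrix $\nu_{jl}$ such that $\sup_x|B|\to0$ as $t\to\infty$ for all flows (29). This asks much less than (21), since it involves only special flows and no rate. By (30), the property holds if and only if $\lambda(\xi)=\nu_{jl}\xi_j\xi_l$.

## 9. Convergence of the Chapman-Enskog series

Let $d=1$, and let $a$ be strictly increasing. Let $R\in(0,\infty]$ be the radius of convergence of the Taylor series of $\lambda$, and let $\Lambda(\xi)$ be its sum. By analyticity, $\Lambda=\lambda$ on $(-R,R)$.

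**Continuation of the eigenfunction.** The operators $T(\xi)=S(\xi)+\Lambda(\xi):\mathcal Q\to\mathcal Q^*$ are holomorphic in the disc $|\xi|<R$. By (26) they are compact perturbations of a fixed isomorphism, and they are not invertible on $(-R,R)$. By the analytic Fredholm theorem [16, Thm. VI.14], they are invertible nowhere in the disc.

So for every $\xi$ in the disc there is a nonzero $\psi\in\mathcal Q$ with

$$k\psi''=(V-\xi a+\Lambda)\psi. \tag{31}$$

It is unique up to a factor, because the Wronskian of two such solutions is both constant and integrable.

Locally, $\psi$ can be chosen holomorphic in $\xi$. To see this, let $\psi_0$ span the kernel of $T(\xi_0)$, and let $\chi$ lie outside its range. The map $(\psi,z)\mapsto\left(T(\xi)\psi+z\chi,\int\psi\bar\psi_0\right)$ is invertible at $\xi_0$, and hence near $\xi_0$. The preimage of $(0,1)$ is holomorphic in $\xi$. Since $T(\xi)$ has a kernel, this preimage has $z=0$. By (31), $\psi(p)$ and $\psi'(p)$ are then holomorphic in $\xi$ for each $p$.

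**Absence of zeros.** Let $\operatorname{Im}\xi>0$, and put $c=\operatorname{Im}\Lambda/\operatorname{Im}\xi$. We multiply (31) by $\bar\psi$, take the imaginary part and integrate. The function $\operatorname{Im}(\bar\psi\psi')$ and its derivative are integrable, so it vanishes at both infinities. Hence

$$k\operatorname{Im}(\bar\psi\psi')(p)=\operatorname{Im}\xi\int_p^\infty(a-c)|\psi|^2=\operatorname{Im}\xi\int_{-\infty}^p(c-a)|\psi|^2. \tag{32}$$

The function $a$ is strictly increasing, and the zeros of $\psi$ are isolated. If $a(p)\ge c$, the first integral is positive. If $a(p)<c$, the second is positive. In both cases $\psi(p)\ne0$ and $\operatorname{Im}(\psi'/\psi)>0$.

The lower half-disc follows by conjugation. For real $\xi$, the function $\psi$ is a multiple of the positive ground state. So for each fixed $p$ the function

$$y(\xi)=\frac{\varphi'(p)}{\varphi(p)}=\frac{\psi'(p)}{\psi(p)}+\frac{b(p)}{2k}=y_1\xi+y_2\xi^2+\dots \tag{33}$$

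is holomorphic in the whole disc. It is real on the real diameter and has positive imaginary part above it.

For such functions we can use Rogosinski's coefficient argument [17]. (Coefficient inequalities were applied to the dispersion relation itself in [9] and [18].) For $r<R$,

$$0\le\int_0^\pi\operatorname{Im}y(re^{i\vartheta})\,\sin\vartheta\,(1\pm\cos\vartheta)\,d\vartheta=\frac\pi2\left(y_1r\pm\frac{y_2r^2}{2}\right). \tag{34}$$

Therefore $r|y_2|\le2y_1$ for all $r<R$.

**The two coefficients.** Expand $\varphi_\xi=1+\xi\varphi_1+\xi^2\varphi_2+\dots$ and $\lambda=\nu\xi^2+\dots$; the linear term of $\lambda$ is $\langle a\rangle=0$. Equation (28) gives

$$k(M\varphi_1')'=-aM,\qquad k(M\varphi_2')'=(\nu-a\varphi_1)M.$$

We have $y_1=\varphi_1'$ and $y_2=\varphi_2'-\varphi_1\varphi_1'$. Writing $\tau=y_1$, we obtain

$$k(M\tau)'=-aM,\qquad k(My_2)'=(\nu-k\tau^2)M. \tag{35}$$

The $\varphi_n$ and their derivatives belong to $L^2(M)$. So $M\tau$ and $My_2$ are integrable together with their derivatives, and they vanish at both infinities. Integration of (35) gives

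$$\tau(p)=\frac1{kM(p)}\int_p^\infty aM>0,\qquad \nu=k\langle\tau^2\rangle,\qquad y_2(p)=\frac1{kM(p)}\int_p^\infty(k\tau^2-\nu)M. \tag{36}$$

Combining this with (34), we get

$$R\le\frac{2\displaystyle\int_p^\infty aM}{\left|\displaystyle\int_p^\infty(k\tau^2-\nu)M\right|} \tag{37}$$

for every $p$ at which the denominator is not zero.

If the denominator vanishes identically, then $\tau$ is a constant $1/\alpha$. The first equation of (35) then reads $b=\alpha a$.

Conversely, suppose $b=\alpha a$. Then $e^{\xi p/\alpha}$ is a positive solution of the differential equation in (28), with $\lambda=k\xi^2/\alpha^2$. It belongs to $L^2(M)$ because $U$ grows superlinearly, so it is the ground state. With Section 8 this proves our main converse.

**Theorem 3.** *Let $d=1$, let $a$ be strictly increasing, and assume (26). The following are equivalent:*

1. *Equation (25) has the Burgers property.*
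2. *The Chapman-Enskog series terminates.*
3. *The Chapman-Enskog series converges for all $\xi$.*
4. *The friction obeys the Stokes law $b=\alpha a$ with a constant $\alpha>0$.*

*For every other friction law the radius of convergence is finite and satisfies (37). In that case, whatever viscosity is chosen, there is a positive flow whose additional term in the Burgers equation does not decay at all.*

## 10. Several dimensions

Let $d$ be arbitrary and $a=p-\langle p\rangle$. We fix $U$ satisfying (26) and vary $k$. Put $V_0=|\nabla U|^2/4$ and

$$e(k,\eta)=\inf\operatorname{spec}\left(-k^2\Delta_p+V_0-\frac k2\Delta_pU-\eta\cdot p\right)=-k\lambda(\eta/k)-\eta\cdot\langle p\rangle. \tag{38}$$

This is a simple isolated eigenvalue of a holomorphic family, so it is real analytic for $k>0$ and $\eta\in\mathbb R^d$.

Suppose the Burgers property holds for infinitely many $k$ in a bounded interval. For these $k$, the function $e(k,\cdot)$ is a polynomial of degree at most two. If they accumulate at a positive value, then by analyticity the third $\eta$-derivatives of $e$ vanish for all $k$. So in every case $e(k,\cdot)$ is such a polynomial along a sequence $k\to0$.

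As $k\to0$,

$$e(k,\eta)\to\min_p\,(V_0(p)-\eta\cdot p)=-V_0^*(\eta), \tag{39}$$

where the star denotes the Legendre transform. For the lower bound we drop the kinetic term and use $|\Delta_pU|\le V_0+C$ and the superlinear growth of $V_0$. For the upper bound we use a test function of width $\sqrt k$ centred at a minimum point.

Thus $V_0^*$ is a polynomial of degree at most two. It is convex and superlinear, so its Hessian is positive definite. The convex envelope $V_0^{**}$ is then a strictly convex quadratic polynomial.

Fix $p_0$, and take $\eta=\nabla V_0^{**}(p_0)$. Any point where the minimum in (39) is attained also minimizes $V_0^{**}-\eta\cdot p$, with the same value. By strict convexity that point is $p_0$. Hence $V_0(p_0)=V_0^{**}(p_0)$, and $V_0$ itself is quadratic.

Let $p_*$ be a minimum point of $U$. We have shown that $|\nabla U|=|N(p-p_*)|$ for a symmetric positive definite matrix $N$. Put $U_0=\frac12(p-p_*)\cdot N(p-p_*)$.

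The functions $U$ and $U_0$ tend to infinity and have $p_*$ as their only critical point, so their lines of steepest descent end at $p_*$. Along such a line for $U$, starting at $p$,

$$U(p)-U(p_*)=\int|\nabla U|\,ds=\int|\nabla U_0|\,ds\ge U_0(p). \tag{40}$$

Exchanging the two functions gives the opposite inequality. So $U-U_0$ is constant.

Conversely, for $U=U_0$ the eigenfunction in (28) is a multiple of $e^{\xi\cdot N^{-1}p}$, and $\lambda=k|N^{-1}\xi|^2$. We arrive at the following.

**Theorem 4.** *Let $a=p-\langle p\rangle$ in any dimension, and assume (26). If the friction force is affine in $p$, the Burgers property holds for all $k$. Otherwise it holds for at most finitely many $k$ in each bounded interval.*

Theorem 3 does not extend to three dimensions if the diffusion tensor may depend on the velocity. Let $Q(s)$ be the rotation through the angle $s$ about the third axis, and put $D(p)=Q(p_3)\operatorname{diag}(1,2,1)\,Q(p_3)^T$. Let $M^{1/2}$ be the ground state of $-\nabla\cdot D\nabla+|p|^2$, and take $L=M^{-1}\nabla\cdot MD\nabla$ and $a=p$.

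The screw motion $p\mapsto Q(\xi_3/2)p+\xi/2$ preserves $\nabla\cdot D\nabla$ and carries $|p|^2$ to $|p-\xi/2|^2$. Hence $\lambda=|\xi|^2/4$, and the Burgers property holds.

However, the metric $D^{-1}=dp_3^2+g(p_3)$ has constant $\det g$, and so its Ricci component $\mathrm{Ric}_{33}=-\frac14\operatorname{tr}\,(g^{-1}g')^2$ is negative. The metric is not flat, and no change of the variable $p$ reduces this equation to (1).

**DISCUSSION**

The conclusions of [1] do not depend on truncation or on the quadratic form of the kinetic energy. They follow from the closed damped system (11), which is available whenever friction is proportional to velocity. For regular flows the additional terms are exponentially small throughout space, and in case (I) the initial density and velocities are independent. For the classical equation the law (24) doubles the exponent in the error of the stresses, and this exponent is optimal. In one dimension the Stokes law is also necessary. Any departure from it within the class (26) gives a finite radius of convergence and an additional term that never decays.

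The results have three limits. The uniform estimates need some restriction on the initial data, since for a Gaussian solution $\mu/\rho$ in general grows linearly in $x$. The converse assumes $|b|\to\infty$, so it does not cover bounded friction forces. Finally, we do not know whether exceptional values of $k$ actually occur in Theorem 4 when $d\ge2$.
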